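\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\ord}{ord}

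\begin{document}

\title[Multiplier ideals of monomial space curves]{Multiplier ideals of monomial space curves by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper gives a short proof of Thompson's formula for the multiplier ideals of a monomial space curve. The proof constructs no resolution and no blowup. It compares divisorial valuations with monomial valuations in two coordinate systems, and the formula follows by convexity. We also show that the set of auxiliary valuations in the original statement must be corrected for some curves, and we determine for which ones.
\end{abstract}

\maketitle

\section{Introduction}

Closed formulas for multiplier ideals are rare. They exist for monomial ideals (Howald~\cite{Howald}, Blickle~\cite{Blickle}), for hyperplane arrangements (Musta\c{t}\u{a}~\cite{Mustata}, Teitler~\cite{Teitler}), and for monomial space curves (Thompson~\cite{T1,T2}). For binomial ideals, see also Shibuta \& Takagi~\cite{ST} and Blanco \& Encinas~\cite{BE} on log canonical thresholds, and the recent algorithm of Shibuta~\cite{Shibuta}. Our subject is Thompson's formula. Throughout, $R=\C[x_1,x_2,x_3]$ and $K$ is its field of fractions.

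\begin{defn}
  A \emph{divisorial valuation} of $K$ is a valuation $\nu=c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a smooth variety with function field $K$. Its \emph{log discrepancy} is
  \[
    A(\nu)=c\,\bigl(1+\ord_E(dx_1\wedge dx_2\wedge dx_3)\bigr).
  \]
  For a nonzero ideal $I\subseteq R$ and $\lambda>0$, the \emph{multiplier ideal} $\J(I^\lambda)$ consists of the $f\in R$ such that
  \begin{equation}\label{test}
    \nu(f)+A(\nu)>\lambda\,\nu(I)
  \end{equation}
  for every divisorial valuation $\nu$ that is nonnegative on $R$.
\end{defn}
This is the standard valuative form of the definition; see Lipman~\cite{Lipman} and Lazarsfeld~\cite[Chapter~9]{Laz}. When \eqref{test} holds, we say that $f$ \emph{passes} $\nu$.

Let $\n=(n_1,n_2,n_3)$ be a primitive vector of positive integers, let $I$ be the ideal of the curve $C=\{(t^{n_1},t^{n_2},t^{n_3})\}\subseteq\A^3$, and let $\tau$ be the smallest monomial ideal containing $I$. For $\m\in\R_{\geq0}^3$, write $\ord_\m$ for the monomial valuation with $x_j\mapsto m_j$. The ideal $I$ has two or three minimal binomial generators $f_i=\x^{\bu_i}-\x^{\bv_i}$. Number them so that the degrees $d_i=\ord_\n(f_i)$ are nondecreasing. If there are only two, read $\ord_\m(f_3)$ as $\infty$. Put
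\[
  \sigma=\{\m\in\R_{\geq0}^3\mid\langle\m,\bu_1\rangle=\langle\m,\bv_1\rangle\}.
\]

Suppose $\m\in\sigma$ is a primitive lattice vector with $\ord_\m(f_1)\leq\ord_\m(f_2)$. As in~\cite{T1}, let $\nu_\m$ be the valuation with generating sequence $x_j\mapsto m_j$, $f_1\mapsto\ord_\m(f_2)$. That is, with these weights, $\nu_\m(f)$ is the largest $k$ such that $f$ is a linear combination of products $\x^\bc f_1^j$ of weight at least $k$. Call $\m$ \emph{admissible} if moreover $\ord_\m(f_2)\leq\ord_\m(f_3)$.

When there are three generators, we will see that exactly one primitive vector $\p\in\sigma$ has $\ord_\p(f_2)=\ord_\p(f_3)$. When there are two, omit $\p$ from all statements. The set
\[
  G_0=\{\m\in\{\n,\p\}\mid\ord_\m(f_1)<\ord_\m(f_2)\}
\]
consists of at most two vectors, and they are admissible.

\begin{main}
  Let $G$ be any set of admissible vectors containing $G_0$. For every $\lambda>0$,
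  \begin{equation}\label{formula}
    \J(I^\lambda)=I^{(\lfloor\lambda-1\rfloor)}\cap\J(\tau^\lambda)\cap
    \bigcap_{\m\in G}\{f\mid\nu_\m(f)\geq\lfloor\ord_\m(f_2)\lambda-k_\m\rfloor\},
  \end{equation}
  where $k_\m=m_1+m_2+m_3-1+\ord_\m(f_2)-\ord_\m(f_1)$, and the symbolic power $I^{(k)}$ is $R$ for $k\leq0$.
\end{main}

This is the Main Theorem of~\cite{T1} with two corrections, both of which are necessary. (We refer to the arXiv versions of~\cite{T1} and~\cite{T2}.) The first is typographical. The display in~\cite{T1} has $\ord_\m(f)$ where the surrounding text and the example show that $\nu_\m(f)$ is meant. The second concerns $G$. The introduction of~\cite{T1} asserts the formula for a suitable finite set, and its last section specifies the following one, which we call $G_T$. Cut $\sigma$ along $\n$, take the minimal generators of the monoids of lattice points of the two halves, and keep those with $\ord_\m(f_1)<\ord_\m(f_2)$. For some curves the formula with $G=G_T$ is false (Examples~\ref{bad1} and~\ref{bad2}). Proposition~\ref{converse} shows that whenever it is true, it is a case of the theorem above. This includes all complete intersections.

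The proof in~\cite{T1} builds three successive toric modifications using a theorem of Gonz\'alez P\'erez and Teissier~\cite{GT}, and then blows up embedded curves repeatedly in order to reach a factorizing resolution. Thompson later gave a shorter argument~\cite{T2}. He shows that $I$ becomes locally monomial on a normalized toric blowup, applies Blickle's theorem on the charts, and computes three Newton polyhedra; curves on a smooth toric surface are treated separately. The reduction to two auxiliary valuations is due to that paper. The coordinates $t$, $a-1$, $b-1$ used below also appear there, and our edges correspond to its facet normals. What we remove is the geometry. Apart from the definition, our proof quotes only Herzog's description of the generators of $I$, and it treats all monomial space curves at once.

Section~2 shows how one instance of \eqref{test} can be deduced from others. Section~3 applies this to the curve, and closes with the comparison with $G_T$ and some examples.

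\section{On valuations and multiplier ideals}

A \emph{coordinate system} is a triple $\y=(y_1,y_2,y_3)$ with $K=\C(y_1,y_2,y_3)$. Each nonzero weight vector in $\Q^3$ defines a \emph{monomial valuation in $\y$}, which assigns to a Laurent polynomial in $\y$ the least weight of its terms. Define $h_\y\in K$ by
\[
  dx_1\wedge dx_2\wedge dx_3=h_\y\,\omega_\y,\qquad
  \omega_\y=\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}.
\]
The first lemma is well known.

\begin{lem}\label{pole}
  Every divisorial valuation $\nu$ satisfies $A(\nu)\geq\nu(h_\y)$. Monomial valuations in $\y$ are divisorial, and for them equality holds.
\end{lem}
\begin{proof}
  Let $\nu=c\cdot\ord_E$, and write $y_i=\epsilon_i\pi^{k_i}$ with $\pi$ a uniformizer and $\epsilon_i$ a unit along $E$. Then $dy_i/y_i$ is $k_i\,d\pi/\pi$ plus a regular form. So $\omega_\y$ has at worst a simple pole along $E$, which is the inequality. A monomial change of coordinates by an element of $\mathrm{GL}_3(\Z)$ preserves $\omega_\y$ up to sign, and can be chosen to turn a given weight vector into $(c,0,0)$ with $c>0$. Then $E$ is the divisor $y_1=0$, along which $\omega_\y$ does have a pole.
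\end{proof}

\begin{lem}\label{convex}
  Let $I\subseteq R$ be any nonzero ideal and let $0\neq f\in R$. Let $\nu$ be a divisorial valuation and let $\mu_1,\ldots,\mu_l$ be monomial valuations in $\y$, all nonnegative on $R$. Suppose that
  \begin{itemize}
    \item[(a)] there are $c_j\geq0$ with $\nu(y_i)=\sum_jc_j\mu_j(y_i)$ for $i=1,2,3$ and $\nu(I)=\sum_jc_j\mu_j(I)>0$;
    \item[(b)] there is $g\in K$, of value zero under $\nu$ and all the $\mu_j$, such that $F=gfh_\y$ is a Laurent polynomial in $\y$.
  \end{itemize}
  If $f$ passes every $\mu_j$, then $f$ passes $\nu$.
\end{lem}
\begin{proof}
  Each term $M$ of $F$ has $\nu(M)=\sum c_j\mu_j(M)\geq\sum c_j\mu_j(F)$. By Lemma~\ref{pole}, and because some $c_j$ is positive,
  \begin{align*}
    \nu(f)+A(\nu)\geq\nu(F)\geq\sum c_j\mu_j(F)&=\sum c_j\bigl(\mu_j(f)+A(\mu_j)\bigr)\\
    &>\lambda\sum c_j\mu_j(I)=\lambda\,\nu(I).\qedhere
  \end{align*}
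\end{proof}

\begin{rmk}
  Take $\y=\x$, $g=1$ and $I$ monomial. The lemma then says that only the facet normals of the Newton polyhedron need to be tested, which is Howald's theorem. Comparing a valuation with the monomial valuation of the same weights is a standard device; see Jonsson \& Musta\c{t}\u{a}~\cite[Section~8]{JM}.
\end{rmk}

\section{The proof for monomial space curves}

We return to the notation of the Main Theorem and put $\w_i=\bu_i-\bv_i$. Since $I$ is prime and contains no monomial, the two terms of each minimal generator are coprime. We use the following description of these generators.

\begin{thm}[Herzog {\cite[Section~3]{Herzog}}]\label{herzog}
  If $I$ is not generated by two binomials, then it has three minimal binomial generators, unique up to scalars. They have the form $x_i^{c_i}-x_j^{r_{ij}}x_k^{r_{ik}}$, where $\{i,j,k\}=\{1,2,3\}$, all exponents are positive, and $c_i=r_{ji}+r_{ki}$.
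\end{thm}

So, when $f_3$ is present, we may choose signs so that $\w_3=\w_1+\w_2$. If $\w\in\n^\perp\cap\Z^3$, then $\x^\w=1$ in the ring $\C[\x^{\pm1}]/(I)=\C[\Z^3/\sum\Z\w_i]$. Hence $\w_1,\w_2$ is a basis of $\n^\perp\cap\Z^3$. Complete it to a basis of $\Z^3$ by a vector $\w_0$ with $\langle\n,\w_0\rangle=1$, and put
\[
  t=\x^{\w_0},\qquad a=\x^{\w_1},\qquad b=\x^{\w_2}.
\]
Then $x_j$ is $t^{n_j}$ times a Laurent monomial in $a$ and $b$, and
\begin{equation}\label{gens}
  f_1=\x^{\bv_1}(a-1),\quad f_2=\x^{\bv_2}(b-1),\quad f_3=\x^{\bv_3}\bigl((a-1)b+b-1\bigr).
\end{equation}
Our two coordinate systems are
\begin{align*}
  \y&=(t,\,a-1,\,b), & h_\y&=\pm x_1x_2x_3\,(a-1)/a,\\
  \z&=(t,\,a-1,\,b-1), & h_\z&=\pm x_1x_2x_3\,(a-1)(b-1)/(ab).
\end{align*}
We first show that only valuations lying over $\sigma$ can distinguish $I$ from $\tau$. We will then apply Lemma~\ref{convex} in $\z$ over the ray through $\n$, and in $\y$ over the rest of $\sigma$.

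\begin{lem}\label{triangle}
  Let $\nu$ be a valuation nonnegative on $R$, and let $\m=(\nu(x_1),\nu(x_2),\nu(x_3))$. If $\m\notin\sigma$, then $\nu(I)=\nu(\tau)$.
\end{lem}
\begin{proof}
  The vectors $\bu_i$ and $\bv_i$ have disjoint supports. So the segment from $\bu_i/d_i$ to $\bv_i/d_i$ joins a vertex of the triangle $\{\bc\in\R_{\geq0}^3\mid\langle\n,\bc\rangle=1\}$ to a point of the opposite side. Any two such segments meet. If $\bc$ lies on the $i$th and the $j$th, we obtain
  \begin{equation}\label{cross}
    \frac{\ord_\m(f_j)}{d_j}\leq\langle\m,\bc\rangle=\frac{\ord_\m(f_i)}{d_i}
    \quad\text{whenever }\langle\m,\w_i\rangle=0.
  \end{equation}
  Choose the least $i$ with $\ord_\m(f_i)=\nu(\tau)$. If $\langle\m,\w_i\rangle=0$, then \eqref{cross} and $d_1\leq d_i$ give $\ord_\m(f_1)\leq\ord_\m(f_i)$, so $i=1$ and $\m\in\sigma$, contrary to assumption. Thus the two terms of $f_i$ have different values, and $\nu(I)\leq\nu(f_i)=\nu(\tau)\leq\nu(I)$.
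\end{proof}

\begin{lem}\label{cone}
  If $f_3$ is present, then $\p$ exists and is unique. In all cases, the function $e(\m)=\min(\ord_\m(f_2),\ord_\m(f_3))$ is linear on each cone obtained by cutting $\sigma$ along $\n$ and $\p$, and it vanishes on both edges of $\sigma$.
\end{lem}
\begin{proof}
  The cone $\sigma$ is two-dimensional and its edges lie in coordinate planes. For $i\geq2$, the form $\langle\m,\w_i\rangle$ vanishes on $\sigma$ only along $\n$, so $\ord_\m(f_i)$ is linear on each side of $\n$. If $f_3$ is present, number the variables so that $x_i^{c_i}$ is a term of $f_i$. By Theorem~\ref{herzog}, the edges of $\sigma$ have sign patterns $(+,0,+)$ and $(+,+,0)$, and $\ord_\m(f_3)-\ord_\m(f_2)$ is positive on the first and negative on the second. It is nonnegative at $\n$, so it vanishes on exactly one ray. The linearity of $e$ follows.

  Let $\q$ span an edge of $\sigma$. Let $P\in\A^3$ have $j$th coordinate $1$ if $q_j=0$ and $0$ otherwise. A monomial takes the value $1$ or $0$ at $P$ according as its $\q$-order is zero or positive, so $f_1(P)=0$. But $P\notin C$, since $P$ has both zero and nonzero coordinates. Hence $f_i(P)\neq0$ for some $i\geq2$, and $e(\q)=0$.
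\end{proof}

For a nonzero rational point $(\m,s)\in\sigma\times\R_{\geq0}$, let $\nu_{\m,s}$ be the monomial valuation in $\y$ with weights $(\langle\m,\w_0\rangle,s,\langle\m,\w_2\rangle)$. It sends $a=1+(a-1)$ to $0$, and therefore $x_j$ to $m_j$. By \eqref{gens} and Lemma~\ref{pole},
\begin{equation}\label{values}
  \begin{gathered}
    \nu_{\m,s}(f_1)=\ord_\m(f_1)+s,\qquad\nu_{\m,s}(f_i)=\ord_\m(f_i)\quad(i\geq2),\\
    A(\nu_{\m,s})=m_1+m_2+m_3+s.
  \end{gathered}
\end{equation}

\begin{lem}\label{same}
  We have $\nu_\m=\nu_{\m,s}$ for $s=\ord_\m(f_2)-\ord_\m(f_1)$. In particular, $A(\nu_\m)=k_\m+1$.
\end{lem}
\begin{proof}
  The weight of a product $\x^\bc f_1^j$ is its value under $\nu_{\m,s}$, so $\nu_\m\leq\nu_{\m,s}$ on $R$. One term of $f_1$ is a power of a variable absent from the other. Dividing repeatedly by $f_1$, write a nonzero $f\in R$ as a linear combination of distinct products $\x^\bc f_1^j$ with $\x^\bc$ not divisible by that term. Distinct such $\bc$ are incongruent modulo $\Z\w_1$, so the products have the form $a^lt^ib^k(a-1)^j$ with distinct triples $(i,k,j)$. Among those with a given $(i,k)$, the one with least $j$ has least weight, and its monomial $t^ib^k(a-1)^j$ survives when $a^Nf$ is expanded in $\y$, for $N\gg0$. So $\nu_{\m,s}(f)$ is at most the least weight of the products, which is at most $\nu_\m(f)$.
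\end{proof}

Finally, by \eqref{gens}, $R_I$ is the localization of $\C(t)[a,b]$ at $(a-1,b-1)$. So the order of vanishing $\ord_C$ along $C$ is the monomial valuation in $\z$ with weights $(0,1,1)$, and $A(\ord_C)=2$.

\begin{main}
  Formula \eqref{formula} holds for every set $G$ of admissible vectors containing $G_0$.
\end{main}
\begin{proof}
  An element $f$ passes $\ord_C$ exactly when $f\in I^{(\lfloor\lambda-1\rfloor)}$. If $\m$ is admissible, then $\nu_\m(I)=\ord_\m(f_2)$ by \eqref{values}, so $f$ passes $\nu_\m$ exactly when $\nu_\m(f)\geq\lfloor\ord_\m(f_2)\lambda-k_\m\rfloor$. Since $I\subseteq\tau$, the left side of \eqref{formula} is contained in the right side.

  Conversely, let $f\neq0$ belong to the right side. Then $f$ passes $\ord_C$, every $\nu_\m$ with $\m\in G_0$, and every $\nu$ with $\nu(I)=\nu(\tau)$. It remains to treat a divisorial valuation $\nu$, nonnegative on $R$, with $\nu(I)>\nu(\tau)$. In particular $\nu(I)>0$. By Lemma~\ref{triangle}, $\m=(\nu(x_1),\nu(x_2),\nu(x_3))$ lies in $\sigma$. So $\nu(a)=0$ and $s=\nu(a-1)\geq0$.

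  \emph{Case 1: $\m=r\n$ with $r\geq0$.} Here $\nu(t)=r$, $\nu(b)=0$ and $s'=\nu(b-1)\geq0$. By \eqref{gens}, $\nu(f_3)\geq d_3r+\min(s,s')$, and so
  \[
    \nu(I)=\min(d_1r+s,\;d_2r+s'),\qquad\nu(\tau)=d_1r.
  \]
  The same formulas hold for any monomial valuation in $\z$ with nonnegative weights $(r,s,s')$. The plane $d_1r+s=d_2r+s'$ cuts the octant of these weights into two cones, and the minimum is linear on each. Their edges are the coordinate axes and the rays through $(0,1,1)$ and $(1,d_2-d_1,0)$.

  On the axes, $I$ and $\tau$ have the same value. The vector $(0,1,1)$ gives $\ord_C$. The last vector lies on an axis unless $\n\in G_0$. It gives $\nu_\n$, because replacing the weight zero variable $b-1$ by $b$ does not change a monomial valuation. So $f$ passes the valuations on all the edges. Write the weights of $\nu$ as a nonnegative combination of the edges of a cone containing them. Lemma~\ref{convex}, with $g=(ab)^N$ and $N\gg0$, shows that $f$ passes $\nu$.

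  \emph{Case 2: $\m$ is not a multiple of $\n$.} For $i\geq2$, the two terms of $f_i$ now have different values, and so
  \[
    \nu(I)=\min(\ord_\m(f_1)+s,\;e(\m)),\qquad\nu(\tau)=\min(\ord_\m(f_1),\;e(\m)).
  \]
  By \eqref{values}, the same formulas hold for every $\nu_{\m,s}$. Let $\kappa$ be a cone from Lemma~\ref{cone} that contains $\m$. The plane $s=e-\ord(f_1)$ cuts $\kappa\times\R_{\geq0}$ into at most two cones, and the first minimum is linear on each.

  On the edge through $(\mathbf{0},1)$, and on edges with $s=0$, the ideals $I$ and $\tau$ have the same value. Every other edge passes through a point $(\q,e(\q)-\ord_\q(f_1))$, where $\q$ is the primitive vector on an edge of $\kappa$ and $e(\q)>\ord_\q(f_1)$. Since $e$ vanishes on the edges of $\sigma$, the vector $\q$ is $\n$ or $\p$. Thus $e(\q)=\ord_\q(f_2)$, $\q\in G_0$, and the valuation is $\nu_\q$. Again $f$ passes the valuations on all the edges. Lemma~\ref{convex}, in the coordinates $\y$ and with $g=a^N$, shows that $f$ passes $\nu$.
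\end{proof}

\begin{cor}
  If $d_1=d_2$, then $\J(I^\lambda)=I^{(\lfloor\lambda-1\rfloor)}\cap\J(\tau^\lambda)$.
\end{cor}
\begin{proof}
  By \eqref{cross}, $\ord_\m(f_2)\leq\ord_\m(f_1)$ on $\sigma$. So $G_0$ is empty.
\end{proof}

What follows serves only to compare the theorem with the statement in~\cite{T1}.

\begin{prop}\label{converse}
  Formula \eqref{formula} with $G=G_T$ holds for all $\lambda$ if and only if $G_T$ consists of admissible vectors and contains $G_0$.
\end{prop}
\begin{proof}
  One direction is the Main Theorem. Suppose the formula holds, and let $\m\in G_T$. Since $f_3^N\in\J(I^N)$, we have $N\ord_\m(f_3)\geq N\ord_\m(f_2)-k_\m$ for all $N$. So $\m$ is admissible. If $\n\in G_0$, then $\n\in G_T$ by definition. It remains to show that $\p\in G_T$ when $\p\in G_0$ and $\p\neq\n$.

  We use a theorem of Rees \cite[Sections~10.1 and~10.2]{SH}. Let $V$ be a finite set of divisorial valuations, nonnegative on $R$, such that the integral closure $\overline{I^k}$ equals $\{g\in R\mid\nu(g)\geq k\nu(I)\text{ for all }\nu\in V\}$ for every $k$. Then $V$ contains, up to scaling, the valuation of each component of the divisor cut out by $I$ on its normalized blowup.

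  Let $V$ consist of $\ord_C$, the $\nu_\m$ with $\m\in G_T$, and the valuations $\ord_\q$ given by the facets of the Newton polyhedron of $\tau$. Since $\ord_\q(\tau)=\ord_\q(I)$, the formula says that only the members of $V$ need to be tested in \eqref{test}. If $\nu(g)\geq k\nu(I)$ for all $\nu\in V$, then $g^N\in\J(I^{kN})$ for all $N$. Letting $N\to\infty$ in \eqref{test} gives $\nu(g)\geq k\nu(I)$ for every divisorial $\nu$ nonnegative on $R$, that is, $g\in\overline{I^k}$. So Rees's theorem applies to $V$.

  Now $f_1,f_2,f_3$ have the same positive value under $\nu_\p$. Since $\nu_\p(a-1)>0$ and $\nu_\p(b)\neq0$, their initial forms are, up to sign, monomials in $\y$, by \eqref{gens}. The exponents of $(t,a-1)$ in these monomials are $(d_1,1)$, $(d_2,0)$ and $(d_3,0)$, and $d_2\neq d_3$ because $\p\neq\n$. Hence the residues of $f_1/f_2$ and $f_3/f_2$ are algebraically independent, and the center of $\nu_\p$ on the normalized blowup is a divisor. So a multiple of $\nu_\p$ lies in $V$. It is neither $\ord_C$ nor monomial in $\x$, and therefore $\p\in G_T$.
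\end{proof}

In the examples we write $x,y,z$ for the variables. In each one, the listed binomials lie in $I$ and, together with $x$, generate an ideal of colength $n_1$. Since $R/I$ is free of rank $n_1$ over $\C[x]$, they generate $I$.

\begin{ex}[the $(3,4,5)$ curve]
  Here $(f_1,f_2,f_3)=(y^2-xz,\,x^3-yz,\,z^2-x^2y)$. All three have order $2$ at $\p=(1,1,1)$, so $G_0=\{\n\}$ and
  \[
    \J(I^\lambda)=I^{(\lfloor\lambda-1\rfloor)}\cap\J(\tau^\lambda)\cap\{f\mid\nu_\n(f)\geq\lfloor9\lambda-12\rfloor\},
  \]
  as in~\cite{T1}. One cannot replace $\nu_\n$ by $\ord_\n$, since $f_1^{13}\in\J(I^{13})$ and $\ord_\n(f_1^{13})=104<105$.
\end{ex}

\begin{ex}[the $(11,12,25)$ curve]\label{bad1}
  Here $(f_1,f_2,f_3)=(y^3-xz,\,x^9-y^2z^3,\,z^4-x^8y)$, with degrees $36,99,100$. Every nonzero lattice point of $\sigma$ has positive second coordinate, so $\m=(2,1,1)$ is a minimal generator for the half of $\sigma$ that contains it. The $f_i$ have $\m$-orders $3,5,4$. Thus $\m$ lies in $G_T$ but is not admissible. Concretely, $k_\m=5$, and for $\lambda=6$ the formula with $G_T$ requires $\nu_\m(f)\geq25$. But $f_3^6\in\J(I^6)$ has value $24$.
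\end{ex}

\begin{ex}[the $(17,19,20)$ curve]\label{bad2}
  Here $(f_1,f_2,f_3)=(y^3-xz^2,\,x^7-yz^5,\,z^7-x^6y^2)$, with degrees $57,119,140$. Their orders at $\p=(4,2,1)$ are $6,7,7$, so $G_0=\{\n,\p\}$. The half of $\sigma$ spanned by $\n$ and $\q=(3,1,0)$ contains $(1,1,1)=(\n+\q)/20$, and $\p=(1,1,1)+\q$. So $\p\notin G_T$, and the formula with $G_T$ fails by Proposition~\ref{converse}. This curve also falls under the two-valuation case of~\cite{T2}, for which that paper reports knowing no example.
\end{ex}

\end{document}
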